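\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cgL}{\mathcal{L}}
\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\Kelly}{\operatorname{K}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title[Planar Posets and Local Dimension]{A Greedy Proof that Local Dimension is\\ Unbounded for Planar Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2017, Bosek, Grytczuk and Trotter constructed planar posets $\Kelly(n,d)$ and proved that $\Kelly(n,d)$ has local dimension at least $d$ once $n$ is large enough. Their argument applies the Product Ramsey Theorem repeatedly.

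We prove the same theorem by greedily choosing a single branch of a tree. The proof uses no Ramsey theory, and it shows that $n>(d-1)^2$ is enough. Choosing the branch at random instead, we show that relative dimension is also unbounded for planar posets. The resulting examples answer three questions of D\"urrschnabel, Hodor, Micek, Stumme and Trotter.
\end{abstract}

\maketitle

\section{Terminology, Notation and Background}

All posets in this paper are finite. We write $[n]$ for $\{1,\dots,n\}$, and $u\parallel v$ when the points $u$ and $v$ are incomparable. Dushnik and Miller~\cite{DM} defined the \emph{dimension} of a poset $P$ as the smallest number of linear extensions whose intersection is $P$.

Ueckerdt~\cite{Ue} proposed a local version of this parameter. A \emph{partial linear extension}, or \emph{ple}, of $P$ is a linear order on some of the points of $P$ which respects the order of $P$. A non-empty family $\cgL$ of ple's is a \emph{local realizer} if, whenever $u<v$ or $u\parallel v$ in $P$, some member of $\cgL$ has $u<v$. Let $\mu(u,\cgL)$ count the members of $\cgL$ containing $u$. The \emph{local dimension} $\ldim(P)$ is the minimum of $\max_{u\in P}\mu(u,\cgL)$ over all local realizers $\cgL$. It does not increase when we pass to a subposet.

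Our main purpose is to give a short proof of the theorem of Bosek, Grytczuk and Trotter~\cite{BGT} that a certain family of posets has unbounded local dimension. We first describe the settings in which this family is of interest.

\subsection{Planar Posets}

The \emph{cover graph} of $P$ has an edge $uv$ whenever $u<v$ and no point lies strictly between $u$ and $v$. The poset is \emph{planar} if this graph can be drawn without crossings so that every edge rises from its smaller end to its larger end.

The \emph{standard example} $S_n$ consists of minimal points $a_1,\dots,a_n$ and maximal points $b_1,\dots,b_n$, with $a_i<b_j$ exactly when $i\ne j$. A linear extension can put $b_i$ below $a_i$ for at most one $i$, so $\dim(S_n)\ge n$~\cite{DM}. Kelly~\cite{Ke} embedded $S_n$ in a planar poset $K_n$, and thus showed that planar posets have unbounded dimension. Kelly's posets have local dimension at most~$3$. However, by gluing copies of $K_{n+1}$ along an $n$-ary tree with $d$ levels, Bosek, Grytczuk and Trotter obtained planar posets $\Kelly(n,d)$ with the following property.

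\begin{theorem}[\cite{BGT}]\label{thm:BGT}
For each $d\ge1$, we have $\ldim(\Kelly(n,d))\ge d$ for all sufficiently large $n$.
\end{theorem}

The proof in~\cite{BGT}, which is the only earlier one we know, obtains its threshold for $n$ by iterating the Product Ramsey Theorem. In Section~\ref{sec:ldim}, we show directly from the definitions that every $n>(d-1)^2$ works.

\subsection{Blocks}

A \emph{block} of a poset is the subposet formed by the vertices of a block of its cover graph. Trotter, Walczak and Wang~\cite{TWW} proved that if all blocks of $P$ have dimension at most $d$, then $\dim(P)\le d+2$. The blocks of $\Kelly(n,d)$ have local dimension at most~$3$, so Theorem~\ref{thm:BGT} rules out any such bound for local dimension~\cite{BGT}.

\subsection{Structural Graph Theory and Boolean Dimension}

The \emph{Boolean dimension} of $P$~\cite{NP} is the smallest size of a non-empty family of linear orders on its points such that, for distinct $u$ and $v$, the set of orders in which $u<v$ determines whether $u<v$ in $P$. Felsner, M\'esz\'aros and Micek proved the following.

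\begin{theorem}[\cite{FMM}]\label{thm:FMM}
For each $t\ge1$, the posets whose cover graphs have tree-width at most $t$ have bounded Boolean dimension.
\end{theorem}

Barrera-Cruz, Prag, Smith, Taylor and Trotter~\cite{BPSTT} bounded local dimension in terms of path-width. Using Ramsey theory for binary trees, they also showed that it is unbounded for tree-width~$3$. The cover graph of $\Kelly(n,d)$ has tree-width at most~$3$, so our argument removes Ramsey theory from that result as well.

\subsection{Relative Dimension}

D\"urrschnabel, Hodor, Micek, Stumme and Trotter~\cite{DHMST} recently introduced the \emph{relative dimension} $\rdim(P)$. It is the minimum, over all local realizers $\cgL$, of the \emph{average} of $\mu(u,\cgL)$ over $u\in P$. Thus $\rdim(P)\le\ldim(P)$. Their Questions~3, 4 and~5 ask whether relative dimension is bounded for planar posets, in terms of the relative dimension of the blocks, and in terms of Boolean dimension. In Section~\ref{sec:rdim}, an averaged form of our proof shows that none of these bounds exists.

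\section{The Construction}

The posets and the facts in this section come from~\cite{BGT} and~\cite{Ke}. We include the details to keep the paper self-contained. From now on, $n\ge2$ and $d\ge1$.

The Kelly poset $K_{n+1}$ has points $a_i,b_i$ for $i\in[n+1]$ and $w_i,z_i$ for $i\in[n]$. Its cover relations are
\[
w_1<w_2<\dots<w_n,\qquad z_n<\dots<z_2<z_1,
\]
\[
a_i<w_i<b_{i+1}\quad\text{and}\quad a_{i+1}<z_i<b_i\qquad\text{for } i\in[n].
\]
We can climb from $a_i$ to $b_j$ through the $w$'s exactly when $i<j$, and through the $z$'s exactly when $i>j$. So $a_i<b_j$ for $i\ne j$, while $a_i\parallel b_i$.

To draw $K_{n+1}$, place $a_i$, $w_i$, $b_i$, $z_i$ at $(0,-i)$, $(i,i)$, $(0,i)$, $(-i,-i)$, respectively, and use straight edges (see Figure~\ref{fig:K}). The points lie on four rays, and the edges between two neighboring rays meet both rays in the same order. Hence there are no crossings. The unique highest point is $b_{n+1}$.

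\begin{figure}[hbt]
\centering
\begin{tikzpicture}[xscale=1.4,yscale=0.75,
  pt/.style={circle,draw,fill=white,inner sep=0pt,minimum size=1.8mm},
  every node/.style={font=\footnotesize}]
\foreach \i/\j in {1/2,2/3,3/4} {
  \draw (0,-\i) -- (\i,\i) -- (0,\j);
  \draw (0,-\j) -- (-\i,-\i) -- (0,\i);
  \draw[fill=gray!40] (0,-\i) -- (-0.15,-\i-0.45) -- (0.15,-\i-0.45) -- cycle;
}
\draw (1,1) -- (3,3);
\draw (-1,-1) -- (-3,-3);
\foreach \i in {1,2,3,4} {
  \node[pt] at (0,-\i) {};  \node at (-0.3,-\i-0.15) {$a_{\i}$};
  \node[pt] at (0,\i) {};   \node at (0.22,\i+0.22) {$b_{\i}$};
}
\foreach \i in {1,2,3} {
  \node[pt] at (\i,\i) {};   \node at (\i,\i+0.42) {$w_{\i}$};
  \node[pt] at (-\i,-\i) {}; \node at (-\i,-\i-0.42) {$z_{\i}$};
}
\end{tikzpicture}
\caption{The poset $\Kelly(3,d+1)$. Each triangle is a copy of $\Kelly(3,d)$.}
\label{fig:K}
\end{figure}

Set $\Kelly(n,1)=K_{n+1}$. To obtain $\Kelly(n,d+1)$, take $K_{n+1}$ together with $n$ copies of $\Kelly(n,d)$, and for each $i\in[n]$ identify the highest point $b_{n+1}$ of the $i$th copy with $a_i$.\footnote{The arXiv text of~\cite{BGT} calls the highest point $b_n$. Its figure and its Proposition~2.1 use $b_{n+1}$, as we do.} Each copy meets the rest in a single point, so the gluing preserves the order and the cover relations within each piece. All edges of $K_{n+1}$ at $a_i$ go upward, which leaves room for a small drawing of the $i$th copy directly beneath $a_i$. By induction, every $\Kelly(n,d)$ is planar, and $b_{n+1}$ remains its unique highest point.

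Every block of $\Kelly(n,d)$ lies in one copy of $K_{n+1}$. The assertions in Section~1 about blocks and tree-width therefore follow from two known properties of Kelly's posets. First, $\ldim(K_{n+1})\le3$ (see~\cite{BGT}), since the two-point ple's $b_i<a_i$ form a local realizer together with
\begin{gather*}
a_1<w_1<a_2<\dots<w_n<a_{n+1}<b_{n+1}<z_n<b_n<\dots<z_1<b_1,\\
a_{n+1}<z_n<a_n<\dots<z_1<a_1<b_1<w_1<b_2<\dots<w_n<b_{n+1}.
\end{gather*}
Second, the cover graph of $K_{n+1}$ has path-width at most~$3$ (see~\cite{JMMTWW}). For a path decomposition, list the bags $\{w_{i-1},w_i,z_{i-1},a_i\}$, $\{w_{i-1},w_i,z_{i-1},z_i\}$, $\{w_{i-1},w_i,z_i,b_i\}$ for $i=1,\dots,n+1$, omitting undefined points.

We name the points that we need by words over the alphabet $[n]$. For a word $s$ of length $|s|\in[d]$, the points $a_s$ and $b_s$ of $\Kelly(n,d)$ are defined recursively: $a_i$ and $b_i$ belong to the outermost $K_{n+1}$, while $a_{it}$ and $b_{it}$ are the points $a_t$ and $b_t$ of the copy attached at $a_i$. Thus, when $0\le|s|<d$, the points $a_{si}$ and $b_{si}$, for $i\in[n]$, play the roles of $a_i$ and $b_i$ in one copy of $K_{n+1}$. If $s$ is non-empty, then $a_s$ plays the role of $b_{n+1}$ in that copy.

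The lower bound uses only the following property.

\begin{proposition}\label{pro:order}
Suppose that a word $x\in[n]^d$ begins with $si$, where $s$ is a possibly empty word and $i\in[n]$. Then $a_x\parallel b_{si}$, and $a_x<b_{sj}$ for every $j\in[n]$ other than $i$.
\end{proposition}

\begin{proof}
Since $a_1,\dots,a_n$ are all below $b_{n+1}$ in $K_{n+1}$, appending a letter to a non-empty word $t$ takes us from $a_t$ to a smaller point. Hence $a_x\le a_{si}<b_{sj}$ for $j\ne i$. Every path from $a_x$ to $b_{si}$ in the cover graph contains $a_{si}$, which is incomparable to $b_{si}$. So no such path is monotone, and $a_x\parallel b_{si}$.
\end{proof}

\section{The Local Dimension of the Posets \texorpdfstring{$\Kelly(n,d)$}{K(n,d)}}\label{sec:ldim}

We now prove Theorem~\ref{thm:BGT}, with an explicit threshold.

\begin{theorem}\label{thm:main}
If $n>(d-1)^2$, then $\ldim(\Kelly(n,d))\ge d$.
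\end{theorem}

\begin{proof}
Say that a ple $L$ \emph{reverses} a non-empty word $s$ if $b_s<a_x$ in $L$ for some $x\in[n]^d$ beginning with $s$.

\begin{claim}\label{clm:one}
If $0\le|s|<d$, then any ple reverses at most one of the words $s1,\dots,sn$.
\end{claim}

Indeed, suppose that $L$ reverses $si$ and $sj$, with $i\ne j$, and let $x$ and $y$ be the respective witnesses. Proposition~\ref{pro:order} gives $b_{si}<a_x<b_{sj}<a_y<b_{si}$ in $L$, which is impossible.

Now suppose that $\cgL$ is a local realizer in which every point appears at most $d-1$ times. We choose a word $x=x_1\dots x_d$ one letter at a time, writing $v_k=b_{x_1\dots x_k}$. At step $k$, we choose $x_k$ so that
\begin{equation}\label{eq:rule}
\text{no ple in $\cgL$ containing any of $v_1,\dots,v_{k-1}$ reverses $x_1\dots x_k$.}
\end{equation}
This is possible, because at most $(k-1)(d-1)<n$ ple's in $\cgL$ contain one of these points, and each of them excludes at most one letter by Claim~\ref{clm:one}.

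For every $k\in[d]$ we have $a_x\parallel v_k$, so there is some $L_k\in\cgL$ with $v_k<a_x$ in $L_k$. This ple reverses $x_1\dots x_k$, so by~\eqref{eq:rule} it contains none of $v_1,\dots,v_{k-1}$. As $L_j$ contains $v_j$, it follows that $L_k\ne L_j$ for all $j<k$. Thus $a_x$ appears in $d$ distinct members of $\cgL$, a contradiction.
\end{proof}

Claim~\ref{clm:one} is the classical observation about standard examples, and it is also used in~\cite{BGT}. The plan of descending level by level to find a minimal point in $d$ ple's comes from that paper too. There, one ple is selected at each level during the descent, and the Product Ramsey Theorem is needed to retain a large product set of minimal points lying in all the selected ple's. The new ingredient here is rule~\eqref{eq:rule}, which avoids \emph{all} ple's containing an earlier $v_j$. We can then select the ple's after the descent is over, and no set of minimal points has to be maintained.

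\section{The Relative Dimension of Planar Posets}\label{sec:rdim}

When $n$ is large, most letters obey rule~\eqref{eq:rule}. This allows us to run the argument on average.

\begin{theorem}\label{thm:rdim}
For each $d\ge2$, there is a planar poset $P$ with $\rdim(P)\ge d/7$ whose cover graph has tree-width at most~$3$ and whose blocks have local dimension at most~$3$.
\end{theorem}

\begin{proof}
Set $n=d^2$, and let $S$ be the set of words $s$ with $1\le|s|<d$. For each $s\in S$, the point $b_s$ is maximal in $\Kelly(n,d)$. Extend it upward to a chain $C_s$ of $n^{d-|s|}/d$ points by attaching a path, drawn as a short vertical segment. The resulting poset $P$ is planar. Its new blocks are single edges, so the assertions about tree-width and blocks hold.

The poset $\Kelly(n,d)$ is a union of $(n^d-1)/(n-1)$ copies of $K_{n+1}$, each with $4n+2$ points. Since $n\ge4$, it has at most $6n^d$ points. The chains contain $(d-1)n^d/d$ points altogether, so $|P|\le7n^d$.

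Let $\cgL$ be a local realizer of $P$, and write $\mu(u)$ for $\mu(u,\cgL)$. All points of $C_s$ have the same comparabilities with points outside $C_s$. We may therefore give the name $b_s$ to a point of $C_s$ minimizing $\mu$, and Proposition~\ref{pro:order} and Claim~\ref{clm:one} remain valid.

Choose $x\in[n]^d$ uniformly at random, and define $v_k$ and $L_k$ as in the preceding proof. Call $k\in[d]$ \emph{good} if~\eqref{eq:rule} holds. For a good $k$, the ple $L_k$ differs from $L_1,\dots,L_{k-1}$, so $\mu(a_x)$ is at least the number of good indices. Given $x_1,\dots,x_{k-1}$, Claim~\ref{clm:one} shows that $k$ fails to be good with probability at most $\frac1n\sum_{j<k}\mu(v_j)$. Hence
\[
\Ex\,\mu(a_x)\ \ge\ d-\frac dn\sum_{j=1}^{d-1}\Ex\,\mu(v_j)
\ =\ d-\frac1d\sum_{s\in S}n^{-|s|}\mu(b_s).
\]
Multiplying by $n^d$ and rearranging, we get
\[
d\,n^d\ \le\ \sum_{x\in[n]^d}\mu(a_x)+\sum_{s\in S}|C_s|\,\mu(b_s)\ \le\ \sum_{u\in P}\mu(u).
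\]
Since $|P|\le7n^d$, the average of $\mu$ is at least $d/7$.
\end{proof}

These posets are planar, their blocks have relative dimension at most~$3$, and their Boolean dimension is bounded by Theorem~\ref{thm:FMM}. This settles Questions~3, 4 and~5 of~\cite{DHMST}.

\end{document}
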